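# A short proof of the central limit theorem for degenerate periodic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandrić and Valentić proved a functional central limit theorem for periodic diffusions whose diffusion matrix may vanish on an open set. Their proof uses Meyn–Tweedie theory, Motoo's theorem, and a gradient estimate that Hairer and Pardoux obtained by Malliavin calculus. We give a short proof that uses none of these. The main step is to kill the process at a high, smooth rate in the region where its generator is hypoelliptic. Differentiability of the corrector on the whole torus then follows from the chain rule. We also recover the elliptic and parabolic homogenization theorems.

## 1. The theorem

Let $\mathbb T=\mathbb R^n/(\tau_1\mathbb Z\times\dots\times\tau_n\mathbb Z)$, and identify functions on $\mathbb T$ with periodic functions. Let $b,c:\mathbb T\to\mathbb R^n$ and $\sigma:\mathbb T\to\mathbb R^{n\times m}$ be continuous. Put $a=\sigma\sigma^\top$ and $L=\frac12\operatorname{Tr}(a\nabla^2)+b\cdot\nabla$. We study
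$$dX^\varepsilon_t=(\varepsilon^{-1}b+c)(X^\varepsilon_t/\varepsilon)\,dt+\sigma(X_t^\varepsilon/\varepsilon)\,dB_t,\qquad X_0^\varepsilon=x .$$
The process $\eta_t=X^\varepsilon_t/\varepsilon$ has the law of $Y^\varepsilon_{t/\varepsilon^2}$ started at $x/\varepsilon$, where
$$dY^\varepsilon_t=(b+\varepsilon c)(Y^\varepsilon_t)\,dt+\sigma(Y^\varepsilon_t)\,dB_t. \tag{1}$$
Write $P^\varepsilon_t$ for the semigroup of $Y^\varepsilon$ on $\mathbb T$, and set $Y=Y^0$, $P_t=P_t^0$. The norm $\|\cdot\|$ is the supremum norm. Positive constants $C,\gamma$ may change from line to line.

We always assume the following.

* **(H1)** For each $\varepsilon\in[0,1]$ and each starting point, the solution of (1) is unique in law.
* **(H2)** On some nonempty connected open set $O\subset\mathbb T$, the matrix $a$ is positive definite and $a,b$ are Hölder continuous.
* **(H3)** From every starting point, $Y$ enters $O$ with positive probability.

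Suppose that $\sigma$ and $b$ are smooth. Regard the columns $\sigma_1,\dots,\sigma_m$ of $\sigma$ as vector fields, so that
$$L=\tfrac12\sum_{j\ge1}\sigma_j^2+\sigma_0,\qquad \sigma_0=b-\tfrac12\sum_{j\ge1}(D\sigma_j)\sigma_j .$$
Let $U\supset O$ be the open set where the Lie algebra generated by $\sigma_0,\dots,\sigma_m$ spans $\mathbb R^n$. Let $J_t=\partial Y_t/\partial Y_0$, with operator norm $|J_t|$. One part of the theorem also assumes:

* **(H4)** $\sigma,b\in C^\infty$, and there is $T>0$ such that for every $y$,
$$\mathbb E_y\big[\,|J_T|\,;\ Y_s\notin U\text{ for all }s\le T\,\big]<1 .$$

**Theorem.** *Assume (H1)–(H3). Then $P_t$ has a unique invariant probability measure $\pi$. With $\bar b=b-\pi(b)$, the corrector $\beta=-\int_0^\infty P_t\bar b\,dt$ is well defined and continuous. In each case below,*
$$\big(X^\varepsilon_t-\varepsilon^{-1}\pi(b)\,t\big)_{t\ge0}\ \Longrightarrow\ W\qquad\text{in }C([0,\infty),\mathbb R^n)\text{ as }\varepsilon\to0,$$
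*where $W$ is a Brownian motion started at $x$, with drift $\mathsf b$ and covariance $\mathsf a$.*

**(a)** *If $c=0$, then $\mathsf b=0$ and*
$$\mathsf a=\pi\big(a-\bar a-\bar a^\top-\beta\bar b^\top-\bar b\beta^\top\big),$$
*where $\bar a$ is the bounded periodic function defined in (9).*

**(b)** *If (H4) holds, or if $b$ is constant, then $\beta\in C^1$ and*
$$\mathsf b=\pi\big((I-D\beta)c\big),\qquad \mathsf a=\pi\big((I-D\beta)\,a\,(I-D\beta)^\top\big).$$

This contains Theorems 3.1 and 3.5 and Remark 3.6(i) of Sandrić and Valentić [SV]. Their hypotheses (A1)–(A4) compare with ours as follows.

* (A1) is an Osgood-type condition. It gives pathwise uniqueness [XZ], and hence (H1).
* (A2) implies (H2), and (H3) is the case $\varepsilon=0$ of (A3).
* (A4) implies (H4). It uses the larger Hilbert–Schmidt norm and the parabolic Hörmander set, which is contained in $U$. It also requires $c$ to be smooth.

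As usual, Hörmander's condition is formed here with the Stratonovich drift $\sigma_0$. Both [HP] and [SV] print $b$ in its place. This has to be read as $\sigma_0$, because the Appendix shows that the theorem is false otherwise.

### Previous proofs and what is new

The method of a corrector followed by a martingale limit theorem goes back to Freidlin [F]; see [BLP, Ch. 3] and [B2] for the elliptic case. Hairer and Pardoux [HP] first allowed $a$ to vanish on an open set. They assumed smooth coefficients and controllability to a set where the strong Hörmander condition holds. Their proof and that of [SV] are the simplest that I know of.

The hard step in both is the differentiability of $\beta$ outside $U$. It is deduced from a spectral gap for $P_t$ on $C^1$ [HP, Lemma 2.6], which [SV] and [PS] quote. The proof of that lemma doubles the Wiener space and bounds inverse moments of a Malliavin matrix after a hitting time. It then integrates by parts with a Skorokhod integral and applies a criterion of Hairer and Mattingly.

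The present proof, in Sections 2–4, makes three simplifications.

1. **No gradient estimate for $P_t$.** We rewrite $L\beta=\bar b$ as $(V-L)\beta=V\beta-\bar b$, with $V$ large and supported in $U$. The right side is smooth by local hypoellipticity. The chain rule shows that $(V-L)^{-1}$ preserves $C^1$. The same representation gives Itô's formula for $\beta$. This is the main new step.
2. **No ergodic theory for $\varepsilon>0$.** The earlier proofs use invariant measures $\pi^\varepsilon$, mixing uniformly in $\varepsilon$, and $\pi^\varepsilon\to\pi$. We use one Doeblin bound, at $\varepsilon=0$.
3. **No representation of the bracket in (a).** A variance estimate replaces the theorems of Motoo and Birkhoff.

Several ideas are borrowed. Subtracting a localized potential is familiar from Neveu's potential theory [N] and from the splitting method of [GMM]. The compactness arguments in Lemmas 1 and 3, and the use of a Lasota–Yorke inequality, have counterparts in [HP, §2]. Itô's formula is obtained by integrating a semigroup in time in [SV, Lemma 3.4], and the variance formula in (a) goes back to [B1].

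### Classical facts used

Besides basic stochastic calculus, we use five standard results. The last two are needed only under (H4).

* **(T1)** Under (H1), $Y^\varepsilon$ is strong Markov, and its law depends weakly continuously on $\varepsilon$ and the starting point, jointly [StV, Theorems 6.2.2 and 11.1.4].
* **(T2)** If $a,b$ are Hölder and $a$ is positive definite on a closed ball, then the diffusion killed on leaving the ball has a transition density. For $t>0$ this density is continuous and strictly positive at pairs of interior points [D, §7.3]. This fact is also used in [SV].
* **(T3)** Let $M^\varepsilon$ be continuous martingales started at $0$, with $\langle M^\varepsilon\rangle_t\to t\mathsf a$ in probability for each $t$. Then $M^\varepsilon$ converges in law to a Brownian motion with covariance $\mathsf a$ [EK, Theorem 7.1.4].
* **(T4)** For smooth periodic $\sigma,b$, the solution $Y_t$ is smooth in $Y_0$, and its derivatives have all moments bounded, locally uniformly in $t$. For smooth periodic $V,h$, the function
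$$Q_th(y)=\mathbb E_y\big[e^{-\int_0^tV(Y_s)ds}\,h(Y_t)\big]$$
is $C^{1,2}$ in $(t,y)$ and satisfies $\partial_tQ_th=(L-V)Q_th$. No ellipticity is needed [Ku, §4.6], [Kr, §§2.8–2.9].
* **(T5)** Hörmander's theorem [H]: if $u$ is a distribution and $Lu$ is smooth on an open subset of $U$, then $u$ is smooth there.

## 2. Mixing and averaging

**Lemma 1.** *Let $\Delta$ be an open ball with closure in $O$, and let $\nu$ be normalized Lebesgue measure on $\Delta$. There are $t_0,p>0$ such that $P_{t_0}(y,\cdot)\ge p\nu$ for all $y$. Consequently there is a unique invariant probability measure $\pi$. It satisfies $\pi\ge p\nu$, and for bounded Borel $f$,*
$$\|P_tf-\pi(f)\|\le Ce^{-\gamma t}\|f\|. \tag{2}$$

*Proof.* By (T1), $y\mapsto P_t(y,\Delta)$ is lower semicontinuous, so $A_t=\{y:P_t(y,\Delta)>0\}$ is open. By (T2), $P_s(y,\Delta)>0$ for all $y\in\Delta$ and $s>0$. Hence $A_t$ increases with $t$.

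The union $A=\bigcup_tA_t$ contains $\Delta$. By the Markov property, it contains every point from which $A$ is reached with positive probability. So by (T2), it contains every ball that meets $A$ and has closure in $O$. Connectedness gives $O\subset A$, and then (H3) gives $A=\mathbb T$.

By compactness, $A_t=\mathbb T$ for some $t$. Lower semicontinuity gives $\inf_yP_t(y,\Delta)>0$. By (T2) on a slightly larger ball, $P_1(y,\cdot)$ dominates a fixed positive multiple of $\nu$ for $y\in\Delta$. This proves the lower bound with $t_0=t+1$.

It follows that $\operatorname{osc}P_{t_0}f\le(1-p)\operatorname{osc}f$. Iterating this inequality, as in Doeblin's theorem, gives the remaining claims. ∎

For $f\in C(\mathbb T)$ put
$$\bar f=f-\pi(f),\qquad \phi_f=-\int_0^\infty P_t\bar f\,dt .$$
Thus $\beta=\phi_b$, componentwise. By (2), $\phi_f$ is continuous, $\|\phi_f\|\le C\|f\|$, and
$$P_t\phi_f-\phi_f=\int_0^tP_s\bar f\,ds .$$
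So the generator of $P_t$ maps $\phi_f$ to $\bar f$, and by the Markov property
$$\phi_f(Y_t)-\phi_f(Y_0)-\int_0^t\bar f(Y_s)\,ds\quad\text{is a continuous martingale.} \tag{3}$$

**Lemma 2.** *For $f\in C(\mathbb T)$, we have $\int_0^tf(\eta_s)\,ds\to t\pi(f)$ in probability as $\varepsilon\to0$, locally uniformly in $t$.*

*Proof.* We may assume $\pi(f)=0$ and $\|f\|\le1$. Given $\alpha>0$, choose $r$ with $\|P_rf\|<\alpha$. By (T1) and compactness, $\|P^\varepsilon_rf\|<\alpha$ for small $\varepsilon$. Then $\|P_s^\varepsilon f\|<\alpha$ for all $s\ge r$.

The Markov property now gives $|\mathbb E f(\eta_s)f(\eta_u)|\le\alpha$ whenever $|s-u|\ge\varepsilon^2r$. Therefore
$$\mathbb E\Big(\int_0^tf(\eta_s)\,ds\Big)^2\le2\varepsilon^2rt+\alpha t^2 .$$
This proves convergence for each $t$. It is locally uniform because the integrals are $1$-Lipschitz in $t$. ∎

## 3. The corrector is $C^1$

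In this section $\sigma$ and $b$ are smooth, and $Q_t$ is the killed semigroup of (T4).

**Lemma 3.** *Let $G\subset\mathbb T$ be open with $\pi(G)>0$. Suppose that for some $T>0$ and every $y$,*
$$F(y):=\mathbb E_y\big[\,|J_T|\,;\ Y_s\notin G\text{ for all }s\le T\,\big]<1 .$$
*Then there is $V\in C_c^\infty(G)$, $V\ge0$, such that*
$$\|Q_th\|\le Ce^{-\gamma t}\|h\|,\qquad \|Q_th\|_{C^1}\le Ce^{-\gamma t}\|h\|_{C^1}, \tag{4}$$
*for $h\in C(\mathbb T)$ and $h\in C^1(\mathbb T)$ respectively.*

*Proof.* Choose nonnegative $V_k\in C_c^\infty(G)$ increasing to $+\infty$ at every point of $G$. The continuous functions
$$F_k(y)=\mathbb E_y\big[\,|J_T|\,e^{-\int_0^TV_k(Y_s)ds}\big]$$
decrease to $F$, because a continuous path that meets $G$ spends positive time there. So the open sets $\{F_k<1\}$ increase and cover $\mathbb T$. By compactness we can fix $k$ such that $\rho:=\max F_k<1$ and $\pi(V_k)>0$. Put $V=V_k$.

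By (2), there is $t>0$ with $P_tV>0$ everywhere. For this $t$, the continuous function $Q_t1$ is everywhere less than $1$. The semigroup property gives the first bound in (4).

For the second bound, differentiate under the expectation:
$$\nabla Q_th(y)=\mathbb E_y\Big[e^{-\int_0^tV(Y_s)ds}\Big(J_t^\top\nabla h(Y_t)-h(Y_t)\int_0^tJ_s^\top\nabla V(Y_s)\,ds\Big)\Big].$$
Thus $Q_t$ is bounded on $C^1$, uniformly for $t\le T$, and $\|\nabla Q_Th\|\le\rho\|\nabla h\|+C\|h\|$. Replacing $h$ by $Q_{jT}h$ gives
$$\|\nabla Q_{(j+1)T}h\|\le\rho\,\|\nabla Q_{jT}h\|+Ce^{-\gamma jT}\|h\| .$$
Since $\rho<1$, iteration gives the second bound, with a smaller $\gamma$. ∎

**Proposition 4.** *Assume (H4) and let $f\in C^\infty(\mathbb T)$. Then $\phi=\phi_f$ belongs to $C^1(\mathbb T)$, and*
$$\frac1\varepsilon\int_0^t\bar f(\eta_s)\,ds=\varepsilon\big[\phi(\eta_t)-\phi(\eta_0)\big]-\int_0^t(D\phi\,c)(\eta_s)\,ds-\int_0^t(D\phi\,\sigma)(\eta_s)\,dB_s . \tag{5}$$

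*Proof.* **Step 1: smoothness in $U$.** By (T4) with $V=0$,
$$L\Big(-\int_0^kP_s\bar f\,ds\Big)=\bar f-P_k\bar f .$$
Letting $k\to\infty$ and using (2) shows that $L\phi=\bar f$ as distributions. By (T5), $\phi$ is smooth in $U$.

**Step 2: $C^1$ everywhere.** Since $\pi(U)\ge\pi(O)>0$, Lemma 3 applies with $G=U$. The resulting $V$ has compact support in $U$, so
$$g:=V\phi-\bar f$$
is smooth on all of $\mathbb T$. By (3), the process $e^{-\int_0^tV(Y_s)ds}\phi(Y_t)$ has drift $-e^{-\int_0^tV(Y_s)ds}g(Y_t)$. Taking expectations gives $\phi=Q_t\phi+\int_0^tQ_sg\,ds$. By (4),
$$\phi=\int_0^\infty Q_sg\,ds , \tag{6}$$
and the integral converges in $C^1$. Hence $\phi\in C^1$.

**Step 3: Itô's formula.** The functions $\phi_k=\int_0^kQ_sg\,ds$ are $C^2$ and converge to $\phi$ in $C^1$. Moreover,
$$L\phi_k=V\phi_k+Q_kg-g\ \longrightarrow\ V\phi-g=\bar f\qquad\text{uniformly.}$$
Itô's formula gives
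$$\varepsilon\big[\phi_k(\eta_t)-\phi_k(\eta_0)\big]=\int_0^t(\varepsilon^{-1}L\phi_k+D\phi_k\,c)(\eta_s)\,ds+\int_0^t(D\phi_k\,\sigma)(\eta_s)\,dB_s .$$
Let $k\to\infty$ with $\varepsilon$ fixed. All integrands converge uniformly, and (5) follows. ∎

## 4. Proof of the theorem

**Case (b).** Identity (5) holds with $f=b$ and $\phi=\beta$. Under (H4) this is Proposition 4, and for constant $b$ both sides vanish. Substituting into the equation for $X^\varepsilon$ gives
$$X^\varepsilon_t-\frac{\pi(b)t}{\varepsilon}=x+O(\varepsilon)+\int_0^t\big((I-D\beta)c\big)(\eta_s)\,ds+\int_0^t\big((I-D\beta)\sigma\big)(\eta_s)\,dB_s , \tag{7}$$
where the error is at most $2\varepsilon\|\beta\|$. By Lemma 2, the first integral tends to $t\mathsf b$ locally uniformly, and the bracket of the second tends to $t\mathsf a$. Now apply (T3).

**Case (a).** Let $N$ be the martingale (3) for $f=b$. Put
$$S_t=Y_t-Y_0-\int_0^tb(Y_s)\,ds=\int_0^t\sigma(Y_s)\,dB_s,\qquad M=S-N .$$
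Then
$$Y_t-Y_0-t\pi(b)=M_t+\beta(Y_t)-\beta(Y_0).$$
Since $c=0$, the process $X^\varepsilon$ has the law of $(\varepsilon Y_{t/\varepsilon^2})_{t\ge0}$ with $Y_0=x/\varepsilon$. By (T3), it suffices to show that $\langle M\rangle_t/t\to\mathsf a$ in $L^2$ as $t\to\infty$, uniformly in the starting point.

Let $q(y)=\mathbb E_y[M_1M_1^\top]$ and $\xi_k=\langle M\rangle_{k+1}-\langle M\rangle_k-\pi(q)$. Both $\sigma$ and the oscillation of $N$ on unit intervals are bounded. So $q$ is bounded and periodic, and the Burkholder–Davis–Gundy inequality gives
$$\sup_{y,k}\mathbb E_y|\xi_k|^r<\infty\qquad\text{for all }r\ge1. \tag{8}$$
For $j<k$, the Markov property gives
$$\mathbb E_y[\xi_k\mid\mathcal F_{j+1}]=P_{k-j-1}q(Y_{j+1})-\pi(q).$$
By (2) and (8), $|\mathbb E_y\operatorname{Tr}(\xi_j\xi_k)|\le Ce^{-\gamma|k-j|}$. Hence $\mathbb E_y|\sum_{k<K}\xi_k|^2\le CK$. The last fractional interval is also controlled by (8). So $\langle M\rangle_t/t\to\pi(q)$ in $L^2$, uniformly in $y$.

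It remains to compute $\pi(q)$. Define
$$\bar a(y)=\mathbb E_y[N_1S_1^\top]. \tag{9}$$
(In [SV], $\bar a$ is a density for $\langle N,S\rangle$. It has the same $\pi$-mean, so the two formulas for $\mathsf a$ agree.) Expanding $M=S-N$ gives
$$\pi(q)=\pi(a-\bar a-\bar a^\top)+\Sigma,\qquad \Sigma=\mathbb E_\pi[N_1N_1^\top].$$
Under $\mathbb P_\pi$ the increments of $N$ are stationary and orthogonal, so $\mathbb E_\pi[N_tN_t^\top]=t\Sigma$. Since $N_t=\beta(Y_t)-\beta(Y_0)+O(t)$,
$$\Sigma=\lim_{t\downarrow0}\frac1t\,\pi\big(\beta(\beta-P_t\beta)^\top+(\beta-P_t\beta)\beta^\top\big)=-\pi(\beta\bar b^\top+\bar b\beta^\top).$$
This completes the proof of the theorem. ∎

## 5. Homogenization of the PDEs

We now derive the two applications in [SV, §4]. As there, the solutions are given by their Feynman–Kac formulas. Assume that one of the cases of the theorem holds, that $\pi(b)=0$, and that $e\in C(\mathbb T)$.

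The parabolic problem contains a potential $\varepsilon^{-1}d(\cdot/\varepsilon)$, with $d\in C^2$ in [SV]. The next lemma allows $d\in C^1$.

**Lemma 5.** *Proposition 4 holds for all $f\in C^1(\mathbb T)$.*

*Proof.* Fix $y_0\in U$. The probability that $Y$ stays at $y_0$ throughout $[0,T]$ is zero. Otherwise $\sigma(y_0)=0$ and $b(y_0)=0$, contradicting (H3). So Lemma 3 applies to $G=\mathbb T\setminus\{y_0\}$. It gives a potential $V'$ vanishing near $y_0$, with semigroup $Q'_t$, and
$$u:=\int_0^\infty Q'_s\bar f\,ds\in C^1 .$$

We have $L\phi_f=\bar f$ and $Lu=V'u-\bar f$ as distributions. For smooth $f$ this follows by truncating the integrals as above, and it extends by uniform approximation. Thus $L(\phi_f+u)=0$ near $y_0$. By (T5), $\phi_f$ is $C^1$ near $y_0$, and hence throughout $U$.

The function $g$ in Step 2 is therefore $C^1$, and (6) gives $\phi_f\in C^1(\mathbb T)$. By the closed graph theorem, $f\mapsto\phi_f$ is bounded on $C^1$. So (5) extends from smooth $f$ by density. ∎

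**Corollary 6 (parabolic problem).** *Let $f,g$ be continuous on $\mathbb R^n$ with polynomial growth. Let $d\in C^1(\mathbb T)$ with $\pi(d)=0$, and assume (H4) unless $d=0$. Put $Z^\varepsilon_t=\int_0^t(\varepsilon^{-1}d+e)(\eta_s)\,ds$. Then*
$$\mathbb E\Big[g(X^\varepsilon_t)\,\mathrm e^{Z_t^\varepsilon}+\int_0^tf(X^\varepsilon_s)\,\mathrm e^{Z^\varepsilon_s}ds\Big]\longrightarrow\mathbb E\Big[g(W_t+\ell t)\,\mathrm e^{\kappa t}+\int_0^tf(W_s+\ell s)\,\mathrm e^{\kappa s}ds\Big].$$
*Here, with $\delta=\phi_d$,*
$$\ell=-\pi\big((I-D\beta)a\nabla\delta\big),\qquad\kappa=\pi\big(e-c\cdot\nabla\delta+\tfrac12\nabla\delta^\top a\nabla\delta\big).$$
*If $d=0$, these mean $\ell=0$ and $\kappa=\pi(e)$.*

*Proof.* In case (b), identity (5) gives
$$Z_t^\varepsilon=O(\varepsilon)+\int_0^t(e-D\delta\,c)(\eta_s)\,ds-\int_0^t(D\delta\,\sigma)(\eta_s)\,dB_s .$$
Combine this with (7), Lemma 2 and (T3). The pair $(X^\varepsilon,Z^\varepsilon)$ converges in law to a Brownian motion with drift $(W,Z)$ in $\mathbb R^{n+1}$, with $\operatorname{Cov}(W_t,Z_t)=\ell t$ and $\mathbb E\,\mathrm e^{Z_t}=\mathrm e^{\kappa t}$. All integrands are bounded, so all exponential moments of the pair are bounded, uniformly in $\varepsilon$ and locally uniformly in $t$.

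In case (a) with $d=0$, the process $Z^\varepsilon_t$ is bounded on bounded intervals and tends to $t\pi(e)$. All moments of $X_t^\varepsilon$ are uniformly bounded there, by (8) and the Burkholder–Davis–Gundy inequality.

In both cases, uniform integrability and the Gaussian shift formula give
$$\mathbb E\big[g(X_t^\varepsilon)\,\mathrm e^{Z_t^\varepsilon}\big]\to\mathbb E\big[g(W_t)\,\mathrm e^{Z_t}\big]=\mathrm e^{\kappa t}\,\mathbb E\,g(W_t+\ell t).$$
The term with $f$ follows by dominated convergence. ∎

Now let $\mathcal D$ be a bounded open set with $C^2$ boundary. For a continuous path $w$, put $\tau(w)=\inf\{t:w_t\notin\overline{\mathcal D}\}$. As in [SV], assume that
$$\Gamma=\{y\in\partial\mathcal D:\ \mathbb P_y(\tau(W)=0)=1\}$$
is closed. Their additional nondegeneracy condition at the exit point is not needed.

**Corollary 7 (elliptic problem).** *Let $e\le-\alpha<0$ and $g\in C(\partial\mathcal D)$. Let $f$ be bounded and Borel on $\overline{\mathcal D}$, and continuous in $\mathcal D$. Put $Z_t^\varepsilon=\int_0^te(\eta_s)\,ds$, $Z_t=t\pi(e)$, and*
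$$\Phi(w,z)=g(w_\tau)\,\mathrm e^{z_\tau}\mathbf 1_{\tau<\infty}+\int_0^\tau f(w_s)\,\mathrm e^{z_s}ds,\qquad\tau=\tau(w).$$
*Then $\mathbb E\,\Phi(X^\varepsilon,Z^\varepsilon)\to\mathbb E\,\Phi(W,Z)$ for every $x\in\mathcal D$.*

*Proof.* Let $\tau'(w)=\inf\{t:w_t\notin\mathcal D\}\le\tau(w)$. The map $\tau'$ is lower semicontinuous and $\tau$ is upper semicontinuous. On the closed set $\{w_0=x,\ z_t\le-\alpha t\text{ for all }t\}$, the functional $\Phi$ is therefore bounded, and continuous wherever $\tau'=\tau$. By the theorem and Lemma 2, it suffices to prove that $\tau'(W)=\tau(W)$ almost surely.

By the strong Markov property, the exit point from $\overline{\mathcal D}$ lies in $\Gamma$ almost surely on $\{\tau<\infty\}$. This holds simultaneously for all translates $W+h$ with $h$ rational and $x+h\in\mathcal D$.

On $\{\tau'(W)<\infty\}$, choose rational $h_k\to0$ with $W_{\tau'}+h_k\notin\overline{\mathcal D}$. Then
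$$\tau'(W+h_k)\le\tau(W+h_k)\le\tau'(W),$$
so $\tau(W+h_k)\to\tau'(W)$ by lower semicontinuity. The exit points of $W+h_k$ thus converge to $W_{\tau'}$. Since $\Gamma$ is closed, $W_{\tau'}\in\Gamma$. The strong Markov property at $\tau'$ gives $\tau=\tau'$. ∎

## Appendix. Why the drift in Hörmander's condition must be $\sigma_0$

This appendix is not used above. It gives smooth coefficients satisfying (A1)–(A3) of [SV] for which the convergence fails. For these coefficients, the parabolic bracket condition formed with the Itô drift $b$ holds everywhere, so that reading of (A4) holds trivially. The example also shows that (H4) cannot simply be dropped.

Work on $(\mathbb R/2\pi\mathbb Z)^2$ and let $I_\pm=\pm[\frac12,\frac32]$. Choose smooth periodic $\psi,\chi$ with
$$|\psi|\le40,\qquad\psi=\pm40\text{ on }I_\pm,\qquad\chi=0\text{ on }[-2,2],\qquad\chi=1\text{ on }[3,4].$$
Let $Y^\varepsilon=(v,\,z+K\sin v)$, where
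$$dv=dB^1,\qquad dz=(\psi(v)\sin z+\varepsilon)\,dt+\chi(v)\,dB^2 .$$
This is (1) with $c=\mathbf e_2=(0,1)$. Conditions (A1)–(A3) hold with $O=(3,4)\times(0,2\pi)$.

In the coordinates $(v,z)$, the vector fields of $Y$ include $\sigma_1=\partial_v$ and $b=(\psi(v)\sin z-\frac K2\sin v)\partial_z$. For large $K$, the brackets $[\sigma_1,b]$ and $[\sigma_1,[\sigma_1,b]]$ are multiples of $\partial_z$ with no common zero. So the bracket condition with $b$ holds everywhere. Also $\pi(b)=0$, by the symmetry $z\mapsto-z$ and because $v$ is uniform under $\pi$.

We show that the second coordinate of $X_1^\varepsilon$ tends to $+\infty$ in probability.

**Step 1: an increasing harmonic function.** Let $h(y)=y_2-\beta_2(y)$. Then $h(Y_t)$ is a martingale, and $h(y)=\lim_{t\to\infty}\mathbb E_y[Y_t\cdot\mathbf e_2]$. Since $\partial z_t/\partial z_0\ge e^{-40t}$, the function $h$ is nondecreasing in $z$.

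By Step 1 of Proposition 4, $h$ is smooth in $O$. It gains $2\pi$ over a period in $z$, so $\partial_zh>0$ on some closed ball in $O$. Lemma 1 for that ball gives $\mu>0$ such that
$$h(y+r\mathbf e_2)-h(y)\ge p\int\big[h(y'+e^{-40t_0}r\mathbf e_2)-h(y')\big]\,\nu(dy')\ge\mu r$$
for all $y$ and all small $r>0$. By adding increments, $h(y+r\mathbf e_2)-h(y)\ge\mu r$ for all $r>0$.

**Step 2: linearization.** Drive $Y^\varepsilon$ and $Y$ by the same noise from the same point. Then
$$0\le z_T^\varepsilon-z_T=\varepsilon R_T+O_T(\varepsilon^2),\qquad R_T=\int_0^T\exp\Big(\int_s^T\psi(v_u)\cos z_u\,du\Big)ds,$$
with a deterministic error bound. By Step 1,
$$\mathbb E_yh(Y^\varepsilon_T)-h(y)\ge\mu\varepsilon\,\mathbb E_yR_T-O_T(\varepsilon^2).$$

**Step 3: $\mathbb E_yR_T$ grows exponentially.** If $Y_0$ has law $\nu$, then $z_1$ has no atoms, because $z_0\mapsto z_1$ is injective. So by Lemma 1 there is a constant $C_0$ such that, with probability bounded below uniformly in $y$, at time $t_0+1$ we have $|v+1|\le\frac14$ (mod $2\pi$) and $|\tan(z/2)|\le C_0$.

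From that time, require $v$ to do the following in turn:

* stay in $I_-$ for time $2t$;
* cross to $[\frac34,\frac54]$ in unit time, without leaving $(-2,2)$;
* stay in $I_+$ for time $t$.

The principal Dirichlet eigenvalue of $-\frac12\partial_v^2$ on a unit interval is less than $5$. So the whole event has probability at least a constant times $e^{-15t}$.

During these three stages $\chi(v)=0$, so $\frac d{ds}\tan(z/2)=\psi(v)\tan(z/2)$. For large $t$, it follows that $\cos z\ge\frac12$ throughout the last two stages. Put $T=t_0+2+3t$. Restricting the outer integral in $R_T$ to the crossing stage gives $R_T\ge e^{20t-40}$ on our event. Hence $\inf_y\mathbb E_yR_T\ge p'e^{5t}$ for some $p'>0$ and all large $t$.

**Step 4: divergence.** Fix a large $t$ and put $\Lambda=\mu p'e^{5t}/(2T)$. For small $\varepsilon$, each increment of $h(Y^\varepsilon)$ over time $T$ has conditional mean at least $\varepsilon\Lambda T$ and conditional variance at most $CT^2$. Sum $\lfloor1/(\varepsilon^2T)\rfloor$ such increments and multiply by $\varepsilon$. Since $h(y)-y_2$ is bounded, Chebyshev's inequality gives
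$$\limsup_{\varepsilon\to0}\mathbb P\big((X_1^\varepsilon-x)\cdot\mathbf e_2\le\Lambda/2\big)\le CT/\Lambda^2 .$$
As $t\to\infty$, we have $\Lambda\to\infty$ and $T/\Lambda^2\to0$. This proves the divergence. ∎
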